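\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\de}{\mathrm{d}}
\newcommand{\rc}{r_{\mathcal C}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Linear waves on the expanding region of Kerr-de Sitter spacetimes: scattering isomorphisms between the cosmological horizons and infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
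\maketitle

\begin{abstract}
We construct a scattering theory without loss of derivatives or decay for the linear wave equation on the expanding region of every subextremal Kerr-de Sitter spacetime. Finite-energy solutions correspond bijectively to scattering data $(\psi_0,\psi_3)\in H^2\times H^{-1}$ at the future boundary. If these data are weighted exponentially, at a rate of exactly half the surface gravity, then restriction to the cosmological horizons is an isomorphism onto an explicit nondegenerate energy space. For data with no decay we also determine the exact space of radiation fields on the horizons. Its norm contains a time shift that is logarithmic in the angular momentum. The isomorphism at the future boundary holds for general expanding spacetimes with a $C^2$ conformal metric, without symmetry or evenness assumptions.
\end{abstract}

\section{Introduction}
The subject of this paper is the scattering problem for the wave equation
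\begin{equation}\label{eq:wave}
\square_g\psi=0
\end{equation}
on the \emph{expanding region} $\mc R^+=\{r>\rc\}$ of Kerr-de Sitter spacetime. In Boyer-Lindquist coordinates,
\[
g=\Gamma\Big(-\frac{\de r^2}{\Delta}+\frac{\de\theta^2}{\Delta_\theta}\Big)+\frac{\Delta}{\Xi^2\Gamma}(\de t-a\sin^2\theta\,\de\varphi)^2+\frac{\Delta_\theta\sin^2\theta}{\Xi^2\Gamma}\big(a\,\de t-(r^2+a^2)\de\varphi\big)^2,
\]
where $\Lambda>0$, $\Gamma=r^2+a^2\cos^2\theta$, $\Xi=1+\frac\Lambda3a^2$, $\Delta_\theta=1+\frac\Lambda3a^2\cos^2\theta$, and
\[
\Delta=(r^2+a^2)\Big(\frac\Lambda3r^2-1\Big)+2mr.
\]
We assume only that the largest real root $\rc$ of $\Delta$ is positive and simple. This covers the full subextremal range, and $a=0$ gives Schwarzschild-de Sitter. The region $\mc R^+$ lies between two cosmological horizons $\mc C^+,\ol{\mc C}^+$, which meet in a bifurcation sphere, and the spacelike future boundary $\Sigma^+=\{r=\infty\}$.

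Let $T,\Phi$ be the Boyer-Lindquist fields $\pa_t,\pa_\varphi$. The generator of the horizons and its surface gravity are
\[
K=T+\Omega\Phi,\qquad \kappa=\frac{\Delta'(\rc)}{2\nu},\qquad\text{where}\quad \Omega=\frac{a}{\rc^2+a^2},\quad \nu=\Xi(\rc^2+a^2).
\]
From now on we use the corotating angles $\vartheta=(\theta,\varphi-\Omega t)$, so that $K=\pa_t$. The coordinates $(t,\vartheta)$ identify $\Sigma^+$ and each level set $\Sigma_r$ of $r$ with the standard cylinder, and we write $H^s=H^s(\RR\times\sph^2)$. A solution is \emph{of class $H^s$} if it lies in $C((\rc,\infty);H^s)\cap C^1((\rc,\infty);H^{s-1})$. For $s=1$ we speak of \emph{finite-energy} solutions.

Our starting point is the work of Bernhardt \cite{Ber24}, which builds on that of Schlue \cite{Sch15}. On Schwarzschild-de Sitter, Bernhardt proved that solutions with three derivatives in $L^2$ have an expansion
\[
\psi\sim\psi_0+\frac{\psi_2}{r^2}+\frac{\psi_3}{r^3}
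\]
with coefficients in $\dot H^1$. In the other direction, he constructed a finite-energy solution from any $(\psi_0,\psi_3)\in H^4\times H^2$. This solution has finite nondegenerate energy on the horizons if the norm of the data on $\{|t|>t_0\}$ is $O(e^{-\beta t_0})$ for some $\beta>\kappa/2$. On Kerr-de Sitter he constructed solutions away from the horizons from sufficiently regular data. The forward and backward results use different spaces, so they do not identify the range of the scattering map.

Our two main theorems identify it. The first concerns the future boundary.

\begin{theorem}[Scattering isomorphism at $\Sigma^+$]\label{thm:infinity}
Let $s\in\RR$ and $r_0>\rc$. For every solution of \eqref{eq:wave} of class $H^s$, the limits
\[
\psi_0=\lim_{r\to\infty}\psi,\qquad \psi_2=\lim_{r\to\infty}r^2(\psi-\psi_0),\qquad \psi_3=\lim_{r\to\infty}r^3\Big(\psi-\psi_0-\frac{\psi_2}{r^2}\Big)
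\]
exist in $H^s$, $H^{s-1}$ and $H^{s-2}$ respectively, and $\psi_2$ is given in terms of $\psi_0$ by \eqref{eq:psi2}. The map
\[
(\psi,\pa_r\psi)|_{\Sigma_{r_0}}\longmapsto(\psi_0,\psi_3)
\]
is an isomorphism from $H^s\times H^{s-1}$ onto $H^{s+1}\times H^{s-2}$. For $r\ge r_0$ we have
\begin{gather}
\|\psi(r)\|_{H^s}+r^3\|\pa_r\psi(r)\|_{H^{s-1}}\lesssim\|\psi_0\|_{H^{s+1}}+\|\psi_3\|_{H^{s-2}},\label{eq:uniform}\\
\Big\|\psi(r)-\psi_0-\frac{\psi_2}{r^2}-\frac{\psi_3}{r^3}\Big\|_{H^\sigma}\lesssim\frac1{r^4}\|\psi_0\|_{H^{\sigma+4}}+\frac1{r^5}\|\psi_3\|_{H^{\sigma+2}},\label{eq:remainder}
\end{gather}
the latter for every $\sigma\in\RR$ for which the right side is finite.
\end{theorem}

Here an isomorphism is a bounded linear bijection with bounded inverse. In particular, finite energy is equivalent to $(\psi_0,\psi_3)\in H^2\times H^{-1}$. Compared with \cite{Ber24}, this saves two derivatives on $\psi_0$ and three on $\psi_3$, and no further saving is possible.

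The second theorem reaches the horizons. Define Kruskal coordinates by
\begin{equation}\label{eq:kruskal}
x=-\int_r^\infty\frac{\nu}{\Delta(r')}\,\de r',\qquad U=e^{\kappa(x+t)},\qquad V=e^{\kappa(x-t)},
\end{equation}
so that $\mc C^+=\{V=0,\,U\ge0\}$ and $\ol{\mc C}^+=\{U=0,\,V\ge0\}$. For a function on $[0,\infty)\times\sph^2$ put
\[
\|f\|_{\mc C}^2=\int_0^\infty\!\!\int_{\sph^2}\Big[(1+U^2)|\pa_Uf|^2+|\slashed\nabla f|^2+|f|^2\Big]\de\vartheta\,\de U,
\]
where $\slashed\nabla$ and $\de\vartheta$ refer to the unit sphere. Let $\mc H$ be the Hilbert space of pairs $(f,\ol f)$ with $\|f\|_{\mc C}^2+\|\ol f\|_{\mc C}^2<\infty$ and $f(0,\cdot)=\ol f(0,\cdot)$. Let $H^s_*$ be the space with norm $\|\cosh(\kappa t/2)\,\cdot\,\|_{H^s}$.

\begin{theorem}[Nondegenerate scattering between the horizons and $\Sigma^+$]\label{thm:horizon}
If $(\psi_0,\psi_3)\in H^2_*\times H^{-1}_*$, then the corresponding solution is in $H^1_{\mathrm{loc}}$ up to and including the horizons and the bifurcation sphere. The map
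\[
(\psi_0,\psi_3)\longmapsto\big(\psi|_{\mc C^+},\psi|_{\ol{\mc C}^+}\big)
\]
is an isomorphism from $H^2_*\times H^{-1}_*$ onto $\mc H$.
\end{theorem}

\begin{remark}
Data satisfying the decay assumption of \cite{Ber24} lie in $H^2_*\times H^{-1}_*$, and the norm of $\mc H$ dominates the horizon energy used there. Thus for $a=0$, Theorem~\ref{thm:horizon} draws a stronger conclusion from a weaker hypothesis, and supplies the converse.
\end{remark}

\begin{remark}
Vasy \cite{Vas10} developed a scattering theory for smooth solutions on smooth asymptotically de Sitter spacetimes. He showed that the map from Cauchy data to scattering data is a Fourier integral operator if the indicial roots do not differ by an integer, or if they differ by an odd integer and the metric is even. For \eqref{eq:wave} the roots are $0$ and $3$, and the metric is not even when $m\ne0$. The Sobolev orders in Theorem~\ref{thm:infinity} are the ones that the even case suggests. In even spatial dimensions $n\ge4$, Cicortas proved a scattering isomorphism on de Sitter space \cite{Cic23}, and estimates on asymptotically de Sitter vacuum spacetimes \cite{Cic24}. Ringstr\"om \cite{Rin20} treats a large class of cosmological backgrounds with a loss of derivatives.
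\end{remark}

\begin{remark}
On black hole exteriors, nondegenerate scattering isomorphisms are known for extremal Reissner-Nordstr\"om, where $\kappa=0$ \cite{AAG20}, and have been constructed for fixed spherical harmonics on Schwarzschild \cite{Mas26}. We know of no earlier isomorphism between energy spaces on the cosmological horizons and on $\Sigma^+$ for these black hole spacetimes, even when $a=0$.
\end{remark}

\subsection{The blueshift and the critical weight}
We prove Theorem~\ref{thm:horizon} in \textbf{Section~\ref{sec:horizon}}. That the blueshift must be offset by exponential decay is a familiar idea \cite{DHR13,Ber24,Mas26}. We multiply a redshift vectorfield in the sense of \cite{DR09} by $U$. With precisely this weight the blueshift term cancels, and the energy estimate holds in both time directions. The weight cannot be relaxed, even for smooth data.

\begin{proposition}[Failure at the rate $\beta=\kappa/2$]\label{prop:sharp}
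There are smooth data $\psi_0,\psi_3$ whose $H^k$ norms on $\{|t|>t_0\}$ are $O(e^{-\kappa t_0/2})$ for every $k$, and whose solution satisfies
\[
\int_{\ol{\mc C}^+\cap\{0<V<1\}}|\pa_V\psi|^2\,\de\vartheta\,\de V=\infty.
\]
\end{proposition}

The threshold $\kappa/2$ was pointed out in \cite{Ber24}. Our example uses translation invariance, in the spirit of \cite{DSR17}.

\subsection{Scattering from the horizons without decay}
If the data do not decay, the solution may be singular at the horizons, but it still has radiation fields there. By a \emph{free wave} we mean a solution $v\in C^1(\RR_x;H^{s-1})$ of $\pa_x^2v=\pa_t^2v$, so that
\[
v=F(x+t,\vartheta)+\ol F(x-t,\vartheta).
\]
Let $\Pi_\ell$ project onto spherical harmonics of degree $\ell$. Put $\|f\|_{Z^s}=\|(1-\pa_t^2)^{-1/4}f\|_{H^{s-1/2}}$, and note that $Z^s\subset H^{s-1}$. Let $\mc F^s$ be the space of free waves for which
\begin{equation}\label{eq:Fnorm}
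\|v\|_{\mc F^s}^2=\|F'\|_{Z^s}^2+\|\ol F'\|_{Z^s}^2+\sum_{\ell\ge0}\big\|\Pi_\ell v|_{x=-\kappa^{-1}\log(1+\ell)}\big\|_{Z^s}^2<\infty.
\end{equation}
In \textbf{Section~\ref{sec:nodecay}} we prove:

\begin{theorem}[Scattering without decay]\label{thm:nodecay}
Let $s\in\RR$. For each solution $\psi$ of class $H^s$ there is a unique free wave $v$ with $\|\psi(x)-v(x)\|_{H^{s-1}}\to0$ as $x\to-\infty$. In the sense of distributions, $K\psi$ tends to $F'$ on $\mc C^+\cap\{U>0\}$ and to $-\ol F'$ on $\ol{\mc C}^+\cap\{V>0\}$. The map $(\psi_0,\psi_3)\mapsto v$ is an isomorphism from $H^{s+1}\times H^{s-2}$ onto $\mc F^s$.
\end{theorem}

Since $Z^1\subset L^2$, the degenerate flux $\|F'\|_{L^2}^2+\|\ol F'\|_{L^2}^2$ is therefore bounded by a multiple of $\|\psi_0\|_{H^2}^2+\|\psi_3\|_{H^{-1}}^2$.

\begin{remark}
The degenerate flux does not control the scattering data. For $F(\tau)=\epsilon^{-1/2}F_0(\epsilon\tau)$ with $0\ne F_0\in C_c^\infty(\RR)$ and $\ol F=0$, it stays bounded as $\epsilon\to0$, while the last term of \eqref{eq:Fnorm} diverges. Breakdowns of this kind were found in black hole interiors by Kehle and Shlapentokh-Rothman \cite{KSR19} and by Mokdad and Nasser \cite{MN21}. The latter authors identified low frequencies and high angular momenta as the obstructions. On $\mc R^+$, the norm \eqref{eq:Fnorm} measures both effects exactly.
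\end{remark}

\subsection{Scattering on general expanding spacetimes}
The case $s=1$ of the isomorphism in Theorem~\ref{thm:infinity} needs no symmetry. Let $(\Sigma,h)$ be a smooth complete Riemannian $3$-manifold of bounded geometry, and consider
\begin{equation}\label{eq:generalmetric}
g=\rho^{-2}(-N^2\de\rho^2+\gamma_\rho)\quad\text{on }(0,\rho_0]\times\Sigma.
\end{equation}
We assume that $N$ and $\gamma$ are $C^2$ on $[0,\rho_0]\times\Sigma$, that they are bounded together with their derivatives of order at most two, and that $N\ge c$ and $\gamma\ge ch$ for some $c>0$. Put
\[
w=N^{-1}\frac{\de\mathrm{vol}_\gamma}{\de\mathrm{vol}_h},\qquad G=N\frac{\de\mathrm{vol}_\gamma}{\de\mathrm{vol}_h}\gamma^{-1},\qquad A(\rho)=-\dv_h(G\,\de\,\cdot\,).
\]
With a prime denoting $\pa_\rho$, the wave equation reads
\begin{equation}\label{eq:fuchs}
\rho^2(\rho^{-2}w\psi')'+A\psi=0.
\end{equation}

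\begin{theorem}[Scattering isomorphism on expanding spacetimes]\label{thm:general}
For every finite-energy solution of \eqref{eq:fuchs} there are $\psi_0\in H^2(\Sigma)$ and $\psi_3\in H^{-1}(\Sigma)$ such that, with
\[
\psi_2=\frac{A(0)\psi_0}{2w(0)},\qquad \psi_{3,1}=-\frac{A'(0)\psi_0}{3w(0)},
\]
we have as $\rho\to0$ that $\psi\to\psi_0$ in $H^1$, $\rho^{-2}(\psi-\psi_0)\to\psi_2$ in $L^2$, and
\[
\psi=\psi_0+\rho^2\psi_2+\rho^3\log\rho\;\psi_{3,1}+\rho^3\psi_3+o(\rho^3)\quad\text{in }H^{-1}.
\]
The map $(\psi,\psi')|_{\rho_0}\mapsto(\psi_0,\psi_3)$ is an isomorphism from $H^1\times L^2$ onto $H^2\times H^{-1}$. The logarithmic term vanishes for all solutions if and only if $G'(0)=0$.
\end{theorem}

\begin{remark}
In \cite{Ber24}, solutions are constructed on spacetimes with a $C^3$ conformal metric from data in $H^k\times H^k$, with $k$ large. Flowing along the normals of the level sets of $\rho$ puts such a metric in the form \eqref{eq:generalmetric} with $C^2$ coefficients. So, under uniform bounds, Theorem~\ref{thm:general} applies to that class.
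\end{remark}

Theorems~\ref{thm:general} and~\ref{thm:infinity} are proved in \textbf{Section~\ref{sec:infinity}}.

\section{Geometry of the Kerr-de Sitter family of spacetimes}\label{sec:geometry}
This section collects the forms of the wave equation that we need. Implicit constants may depend on the metric, on $r_0$ and on Sobolev indices. We write $\de\psi$ for the differential along the cylinder, so that $|\de\psi|^2=|K\psi|^2+|\slashed\nabla\psi|^2$, and $\dv$ for the divergence with respect to $\de t\,\de\vartheta$. We take solutions to be real, except in Section~\ref{sec:nodecay}.

\subsection{The wave operator and its symmetries}
Set $P=(r^2+a^2)T+a\Phi$ and
\[
\sfc=\Delta_\theta\,\pa_\theta^{\otimes2}+\frac{\Xi^2}{\Delta_\theta\sin^2\theta}(a\sin^2\theta\,T+\Phi)^{\otimes2},\qquad Q=-\dv(\sfc\,\de\,\cdot\,).
\]
The volume form of $g$ is $\Xi^{-2}\Gamma\,\de r\,\de t\,\de\vartheta$, and we have Carter's separated form \cite{Car68}
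\begin{equation}\label{eq:carter}
\Gamma g^{-1}=-\Delta\,\pa_r^{\otimes2}+\frac{\Xi^2}{\Delta}P^{\otimes2}+\sfc,\qquad \Gamma\square_g=-\pa_r\Delta\pa_r+\frac{\Xi^2}{\Delta}P^2-Q.
\end{equation}
The tensor $\sfc$ is nonnegative. It is smooth at the poles because $\Xi-\Delta_\theta=\frac\Lambda3a^2\sin^2\theta$. It is positive on nonzero covectors that annihilate $P$, since the determinant of $P$ and $a\sin^2\theta\,T+\Phi$ with respect to $T,\Phi$ is $\Gamma>0$, and since at the poles $\sfc$ is $\Xi$ times the inverse round metric. The same holds with $T$ or $K$ in place of $P$. Hence
\[
\sfM^2=1+Q-K^2
\]
is a uniformly elliptic, self-adjoint operator on the cylinder with $t$-independent coefficients, and $\sfM\ge1$. Elliptic regularity, interpolation and duality give $\|\sfM^sf\|_{L^2}\simeq\|f\|_{H^s}$ for all $s\in\RR$. By \eqref{eq:carter}, $\sfM$ commutes with $\Gamma\square_g$.

\subsection{Coordinates near the cosmological horizons}
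Put $y=UV=e^{2\kappa x}$. As $2\kappa\nu/\Delta-(r-\rc)^{-1}$ is smooth at $\rc$, the map $r\mapsto y$ is a diffeomorphism from $[\rc,\infty)$ onto $[0,1)$. The functions
\[
\delta=\frac{\Delta}{\nu^2},\qquad\alpha=\frac{r^2-\rc^2}{\rc^2+a^2}
\]
are smooth in $y$ and have simple zeros at $y=0$. Moreover $\Xi P=\nu(K+\alpha T)$. Define
\[
\sfb(y)=y^{-1}\big[\delta\,\sfc+(K+\alpha T)^{\otimes2}-K^{\otimes2}\big],\qquad B(y)=-\dv(\sfb\,\de\,\cdot\,).
\]
The tensor $\sfb$ is independent of $t$ and smooth for $y\in[0,1)$. By \eqref{eq:carter}, the wave equation takes either of the forms
\begin{equation}\label{eq:xt}
\pa_x^2\psi-\pa_t^2\psi+yB\psi=0,\qquad 4\kappa^2\pa_U\pa_V\psi+B\psi=0.
\end{equation}
We have $K=\kappa(U\pa_U-V\pa_V)$, $\Gamma g^{-1}=(y/\delta)(-4\kappa^2\pa_U\pa_V+\sfb)$ and $\kappa\,\de y\,\de t=\de U\,\de V$. So $g$ extends smoothly and nondegenerately to $UV=0$ in the coordinates $(U,V,\vartheta)$.

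On covectors that annihilate $K$, the form $\sfb(0)$ is a positive multiple of $\sfc$. By compactness there are therefore $C_0,c_0>0$ and $y_1\in(0,1)$ such that
\begin{equation}\label{eq:coercive}
\sfb(\eta,\eta)+C_0\,\eta(K)^2\ge c_0|\eta|^2\quad\text{for }0\le y\le y_1,\qquad\text{and}\qquad C_0y_1\le\tfrac12 .
\end{equation}
We fix $y_1$, and write $x_1,r_1$ for the corresponding values of $x,r$. Finally, the isometry $(t,\varphi)\mapsto(-t,-\varphi)$ exchanges $U$ and $V$. We call it the \emph{reflection}.

\section{Scattering at the future boundary}\label{sec:infinity}
On de Sitter space in flat slicing, $\rho^{-1}\pa_\rho\psi$ solves the Minkowski wave equation; see \cite{NR23} for transformations of this type. To leading order, $\rho^{-1}\pa_\rho$ is also a multiple of the commutator $X$ of \cite{Ber24}. Commuting with it costs a derivative. Instead, we complete $\rho^{-1}\pa_\rho\psi$ to an \emph{invertible} change of variables on the energy space, after which the singular terms of the equation are integrable.

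\subsection{Removing the singularity}
Let $w,G$ be as in Theorem~\ref{thm:general}. Put $L=1+A$, $R=L^{-1}$, and $R_1=R'(0)=-(RA'R)(0)$. As operators $H^1\to H^{-1}$ and $H^{-1}\to H^1$ respectively, $L$ and $R$ are $C^1$ in $\rho$ with Lipschitz derivative. Both $L(\rho)$ and $A'(0)$ are bounded from $H^2$ to $L^2$, and by elliptic regularity $R(0):L^2\to H^2$ is an isomorphism. Therefore
\begin{equation}\label{eq:Rbounds}
R_1:L^2\to H^2,\qquad R_1:H^{-1}\to H^1,\qquad\rho^{-1}(R'-R_1):H^{-1}\to H^1
\end{equation}
are bounded, the last uniformly in $\rho$. We introduce
\begin{equation}\label{eq:variables}
\xi=\rho^{-1}w\psi',\qquad\chi=\xi+\psi,\qquad p=\rho^{-1}(R\chi-\psi),\qquad q=p-\log\rho\;R_1\chi.
\end{equation}
For each $\rho>0$, the map $(\psi,\psi')\mapsto(q,\chi)$ is an automorphism of $H^1\times L^2$. Its inverse is given by
\begin{equation}\label{eq:inverse}
p=q+\log\rho\;R_1\chi,\qquad\psi=R\chi-\rho p,\qquad\xi=\chi-\psi.
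\end{equation}

\begin{proposition}\label{prop:regular}
For every finite-energy solution of \eqref{eq:fuchs}, the pair $(q,\chi)$ extends to an element of $C([0,\rho_0];H^1\times L^2)$, and its norms at any two values of $\rho$ are uniformly comparable. The map $(\psi,\psi')|_{\rho_0}\mapsto(q,\chi)|_{\rho=0}$ is an automorphism of $H^1\times L^2$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:fuchs} says that $\rho\xi'=\xi-A\psi$. Since $\xi-A\psi=\chi-L\psi=\rho Lp$, it is equivalent to
\begin{equation}\label{eq:first}
\psi'=\rho w^{-1}\xi,\qquad\xi'=Lp.
\end{equation}
Adding these equations and differentiating $\rho p=R\chi-\psi$, we get
\begin{equation}\label{eq:second}
\chi'=Lp+\rho w^{-1}\xi,\qquad p'=\rho^{-1}R'\chi-(1-R)w^{-1}\xi.
\end{equation}
Conversely, \eqref{eq:second} implies \eqref{eq:first}, as one sees by differentiating $\psi=R\chi-\rho p$. In terms of $q$, the system \eqref{eq:second} is
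\begin{equation}\label{eq:third}
q'=-w^{-1}\chi+e_1,\qquad\chi'=Lq+e_2,
\end{equation}
where
\begin{align*}
e_1&=\rho^{-1}(R'-R_1)\chi+w^{-1}\psi+Rw^{-1}\xi-\log\rho\;R_1(Lp+\rho w^{-1}\xi),\\
e_2&=\log\rho\;LR_1\chi+\rho w^{-1}\xi.
\end{align*}
By \eqref{eq:Rbounds} and \eqref{eq:inverse}, we have $(e_1,e_2)=\mc E(\rho)(q,\chi)$. Here $\mc E(\rho)$ is a bounded operator on $H^1\times L^2$, continuous in $\rho>0$, with $\|\mc E(\rho)\|\lesssim1+|\log\rho|^2$.

Without $e_1,e_2$, the system \eqref{eq:third} is the equation $(wq')'+Lq=0$. This is uniformly hyperbolic, with bounded $C^1$ coefficients, on the closed interval $[0,\rho_0]$. By the standard energy theory it has strongly continuous, uniformly bounded propagators $\mc U(\rho,\tilde\rho)$ on $H^1\times L^2$ in both time directions. By Duhamel's formula, \eqref{eq:third} is equivalent to
\[
W'=\mc U(0,\rho)\,\mc E(\rho)\,\mc U(\rho,0)\,W,\qquad W=\mc U(0,\rho)(q,\chi).
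\]
The operator norm of the coefficient is integrable on $(0,\rho_0)$. Picard iteration and Gr\"onwall's inequality thus give a unique continuous solution on $[0,\rho_0]$, with uniform bounds, from data at any point of this closed interval.
\end{proof}

\subsection{Asymptotics: proof of Theorem~\ref{thm:general}}
By Proposition~\ref{prop:regular} and \eqref{eq:inverse}, $\psi$ converges in $H^1$ to
\begin{equation}\label{eq:psi0}
\psi_0=R(0)\chi(0)\in H^2,
\end{equation}
and $\xi$ converges in $L^2$ to $\chi(0)-\psi_0=A(0)\psi_0$. Thus $z=\rho^{-1}\psi'=w^{-1}\xi$ tends to $2\psi_2$ in $L^2$. Integrating $\psi'=\rho z$ gives $\rho^{-2}(\psi-\psi_0)\to\psi_2$.

Next, \eqref{eq:first} gives
\[
z'=(w^{-1})'\xi+w^{-1}Lq+\log\rho\;w^{-1}LR_1\chi.
\]
The function $w^{-1}LR_1\chi$ equals $-w(0)^{-1}A'(0)\psi_0=3\psi_{3,1}$ at $\rho=0$. By \eqref{eq:second} its derivative is $O(1+|\log\rho|)$ in $H^{-1}$. Hence
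\[
z'=3\psi_{3,1}\log\rho+4\psi_{3,1}+3\psi_3+o(1)\quad\text{in }H^{-1},
\]
where we define $\psi_3$ by
\begin{equation}\label{eq:psi3}
3\psi_3=w(0)^{-1}L(0)q(0)+(w^{-1})'(0)A(0)\psi_0-4\psi_{3,1}.
\end{equation}
Integrating first $z'$ and then $\psi'=\rho z$ yields the stated expansion.

The map $(\chi(0),q(0))\mapsto(\psi_0,\psi_3)$ defined by \eqref{eq:psi0} and \eqref{eq:psi3} is bounded and triangular. Its diagonal entries $R(0):L^2\to H^2$ and $w(0)^{-1}L(0):H^1\to H^{-1}$ are isomorphisms. Together with Proposition~\ref{prop:regular}, this proves the isomorphism. Finally, $A'(0)$ vanishes on $H^2$ if and only if its principal symbol $G'(0)$ vanishes.\qed

\subsection{Kerr-de Sitter: proof of Theorem~\ref{thm:infinity}}
With $\rho=1/r$, equation \eqref{eq:carter} takes the form \eqref{eq:fuchs}, where
\[
w=(1+a^2\rho^2)\Big(\frac\Lambda3-\rho^2\Big)+2m\rho^3,\qquad G=\sfc+\frac{\Xi^2}{w}\big((1+a^2\rho^2)T+a\rho^2\Phi\big)^{\otimes2}.
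\]
These coefficients are smooth, independent of $t$, and positive definite for $0\le\rho\le1/r_0$, so the preceding proofs apply. We have $w'(0)=0$ and $G'(0)=0$. Hence $R_1=0$, $p=q$, $\psi_{3,1}=0$, and
\begin{equation}\label{eq:psi2}
\psi_2=\frac3{2\Lambda}\Big(Q-\frac{3\Xi^2}\Lambda T^2\Big)\psi_0,\qquad\Lambda\psi_3=L(0)p(0).
\end{equation}
The operator $\sfM^{s-1}$ maps solutions of class $H^s$ bijectively onto those of class $H^1$. This gives the limits and the isomorphism for every $s$. By Proposition~\ref{prop:regular} and \eqref{eq:first}, it also gives
\begin{equation}\label{eq:three}
\|\psi\|_{H^s}+\|\xi\|_{H^{s-1}}+\|\xi'\|_{H^{s-2}}\lesssim\|\psi_0\|_{H^{s+1}}+\|\psi_3\|_{H^{s-2}},
\end{equation}
which contains \eqref{eq:uniform}.

To prove \eqref{eq:remainder}, we differentiate $\rho\xi'=\xi-A\psi$ to get $\xi''=-Aw^{-1}\xi-\rho^{-1}A'\psi$. Note that $w'$ and the coefficients of $A'$ are $O(\rho)$. By linearity it suffices to treat two cases.

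If $\psi_3=0$, then \eqref{eq:three} with $s=\sigma+3$ gives $\|z''\|_{H^\sigma}\lesssim\|\psi_0\|_{H^{\sigma+4}}$.

If $\psi_0=0$, then $\psi$ and $\xi$ vanish at $\rho=0$. So \eqref{eq:three} with $s=\sigma+4$ bounds $\xi'$, $\rho^{-1}\xi$ and $\rho^{-3}\psi$ in $H^{\sigma+2}$, and it follows that $\|z''\|_{H^\sigma}\lesssim\rho\|\psi_3\|_{H^{\sigma+2}}$.

Since $z(0)=2\psi_2$ and $z'(0)=3\psi_3$, Taylor's formula for $z$ and integration of $\psi'=\rho z$ give \eqref{eq:remainder}.\qed

\subsection{Exponential weights}
Let $S:H^1\times L^2\to H^2\times H^{-1}$ be the isomorphism of Theorem~\ref{thm:infinity}.

\begin{proposition}\label{prop:weighted}
There is $d>0$ such that $S$ and $S^{-1}$ enlarge supports by at most $d$ in the variable $t$. Moreover, $S$ restricts to an isomorphism from $H^1_*\times H^0_*$ onto $H^2_*\times H^{-1}_*$.
\end{proposition}

\begin{proof}
The speed of propagation for \eqref{eq:fuchs} is bounded and the interval in $\rho$ is finite. This proves the support property for $S$. For two finite-energy solutions $\psi,\tilde\psi$, the quantity
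\[
\rho^{-2}\int w(\psi\tilde\psi'-\tilde\psi\psi')\,\de t\,\de\vartheta=\rho^{-1}\big(\jb{\psi,\tilde\chi}-\jb{\tilde\psi,\chi}\big)=\jb{\tilde p,\chi}-\jb{p,\tilde\chi}
\]
is independent of $\rho$. The last equality uses \eqref{eq:inverse} and the symmetry of $R$. By \eqref{eq:psi0} and \eqref{eq:psi2}, its value is $\Lambda(\jb{\psi_0,\tilde\psi_3}-\jb{\tilde\psi_0,\psi_3})$. If $(\psi_0,\psi_3)$ is supported in $\{t\in I\}$, this value is zero whenever the Cauchy data of $\tilde\psi$ are supported at distance more than $d$ from $I$. This proves the support property for $S^{-1}$.

Let $\zeta_j=\zeta(t-j)$, $j\in\mathbb Z$, be a smooth partition of unity with $\zeta$ supported in $[-1,1]$. Then $\|f\|_{H^s_*}^2\simeq\sum_je^{\kappa|j|}\|\zeta_jf\|_{H^s}^2$. In the unweighted norms, the support property gives $\|\zeta_iS^{\pm1}f\|\lesssim\sum_{|j-i|\le d+2}\|\zeta_jf\|$. Squaring and summing with the weights $e^{\kappa|i|}$ proves the second claim.
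\end{proof}

\section{Scattering up to the cosmological horizons}\label{sec:horizon}
We now prove \textbf{Theorem~\ref{thm:horizon}} and \textbf{Proposition~\ref{prop:sharp}}. By Proposition~\ref{prop:weighted} with $r_0=r_1$, it remains to study the region $0<y\le y_1$. As in H\"ormander's treatment of the characteristic Cauchy problem \cite{Hor90}, we prove a two-sided estimate for the trace map and then show that its range is dense.

A \emph{test solution} is a solution with smooth, compactly supported data on one, and hence on every, $\Sigma_r$. For $y\le y_1$, the speed of propagation in \eqref{eq:xt} satisfies $|\de t/\de x|\le1+Cy$, and $y$ is integrable in $x$. So $|t|\le|x|+C_\psi$ on the support of a test solution. In other words,
\begin{equation}\label{eq:support}
U\text{ and }V\text{ are bounded on the support of a test solution.}
\end{equation}

\subsection{A two-sided energy estimate}
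We use the coordinates $(\tau,y,\vartheta)$ with $\tau=x+t$, which are regular on $\mc C^+\cap\{U>0\}$. Here $U=e^{\kappa\tau}$ and $\pa_\tau=K$, and we write $Y=\pa_y=U^{-1}\pa_V$. The wave equation \eqref{eq:xt} becomes
\begin{equation}\label{eq:ef}
4\kappa^2Y(yY\psi)+4\kappa KY\psi+B\psi=0.
\end{equation}
Unless a measure is indicated, integrals are over a level set of $y$ with respect to $\de\tau\,\de\vartheta$. Define
\[
E(y)=\int U\big[y(Y\psi)^2+|\de\psi|^2+\psi^2\big].
\]
Let $\ol E$ be the reflected energy, in which $U$ and $Y$ are replaced by $V$ and $\ol Y=V^{-1}\pa_U$. Along a level set of $y$ we have $\de U=\kappa U\de\tau$ and $|\de V|=\kappa V\de\tau$. Therefore
\begin{equation}\label{eq:EUV}
\kappa E(y)=\int_{UV=y}(\pa_V\psi)^2\,\de V\de\vartheta+\int_{UV=y}\big[|\de\psi|^2+\psi^2\big]\de U\de\vartheta.
\end{equation}
Since $2\kappa yY=\pa_x-K$ and $2\kappa y\ol Y=\pa_x+K$, where $\pa_x$ is taken at fixed $t$, we also have
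\begin{equation}\label{eq:Ey1}
E(y_1)+\ol E(y_1)\simeq\|\psi(r_1)\|_{H^1_*}^2+\|\pa_r\psi(r_1)\|_{H^0_*}^2.
\end{equation}

\begin{proposition}\label{prop:twosided}
For test solutions, $E(y)\simeq E(y_1)$ uniformly in $0<y\le y_1$, and likewise for $\ol E$. Moreover,
\begin{equation}\label{eq:bulk}
\int_{\mc R^+\cap\{y<y_1\}}\Big[\frac{(\pa_V\psi)^2}{(1+U)^2}+\frac{(\pa_U\psi)^2}{(1+V)^2}+|\slashed\nabla\psi|^2+\psi^2\Big]\de U\,\de V\,\de\vartheta\lesssim E(y_1)+\ol E(y_1).
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:ef} by $2UY\psi$ and integrate. The first term gives
\[
4\kappa^2\frac{\de}{\de y}\int Uy(Y\psi)^2+4\kappa^2\int U(Y\psi)^2.
\]
Since $KU=\kappa U$, the second gives $-4\kappa^2\int U(Y\psi)^2$. The two blueshift terms cancel, and we obtain
\begin{equation}\label{eq:id1}
\frac{\de}{\de y}\int U\big[4\kappa^2y(Y\psi)^2+\sfb(\de\psi,\de\psi)\big]=\int U\big[(\pa_y\sfb)(\de\psi,\de\psi)-2\kappa\,\sfb(\de\psi,\de\tau)Y\psi\big].
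\end{equation}
Multiplying instead by $UK\psi/(2\kappa)$ gives
\begin{equation}\label{eq:id2}
\frac{\de}{\de y}\int U\big[(K\psi)^2+2\kappa y\,Y\psi\,K\psi\big]=\int U\Big[-\kappa^2y(Y\psi)^2+\frac14\sfb(\de\psi,\de\psi)-\frac12\sfb(\de\psi,\de\tau)K\psi\Big].
\end{equation}
Consider the modified energy
\[
\tilde E=\int U\big[4\kappa^2y(Y\psi)^2+\sfb(\de\psi,\de\psi)+2C_0(K\psi)^2+4C_0\kappa y\,Y\psi\,K\psi+\psi^2\big].
\]
As $C_0y\le\frac12$, we have $|4C_0\kappa y\,Y\psi\,K\psi|\le C_0(K\psi)^2+2\kappa^2y(Y\psi)^2$. So $\tilde E\simeq E$ by \eqref{eq:coercive}. Now \eqref{eq:id1}, \eqref{eq:id2} and the identity $\frac{\de}{\de y}\int U\psi^2=2\int U\psi\,Y\psi$ give
\[
\Big|\frac{\de\tilde E}{\de y}\Big|\lesssim y^{-1/2}\tilde E.
\]
Since $y^{-1/2}$ is integrable, Gr\"onwall's inequality in both directions gives $E(y)\simeq E(y_1)$. The reflection gives the same for $\ol E$.

For \eqref{eq:bulk}, we repeat the derivation of \eqref{eq:id1} with the additional factor $\zeta=U/(1+U)$. Both $\zeta$ and $K\zeta=\kappa U/(1+U)^2$ are bounded, so
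\[
\frac{\de}{\de y}\int\zeta U\big[4\kappa^2y(Y\psi)^2+\sfb(\de\psi,\de\psi)\big]=4\kappa^2\int\frac{(UY\psi)^2}{(1+U)^2}+O(y^{-1/2}E).
\]
Integration in $y$ bounds the first term in \eqref{eq:bulk}, and the reflection bounds the second. Finally, $U+V\ge2\sqrt y$ gives $\int(|\slashed\nabla\psi|^2+\psi^2)\le y^{-1/2}(E+\ol E)$, which is integrable in $y$.
\end{proof}

\subsection{The energy on the horizons}
Next we check that no energy is lost in the limit $y\to0$.

\begin{lemma}\label{lem:limit}
The traces $f=\psi|_{\mc C^+}$ and $\ol f=\psi|_{\ol{\mc C}^+}$ of a test solution satisfy $(f,\ol f)\in\mc H$, and
\[
\|f\|_{\mc C}^2+\|\ol f\|_{\mc C}^2\simeq E(y_1)+\ol E(y_1).
\]
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:twosided} to the test solutions $\psi$ and $\sfM^2\psi$. The operator $\sfM^2$ commutes with $Y$, so local elliptic estimates on the cylinder give
\begin{equation}\label{eq:commuted}
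\sum_{j\le2}\int U\big[|\nabla^j\psi|^2+y|\nabla^jY\psi|^2\big]\le C_\psi,
\end{equation}
where $\nabla$ is the connection of the cylinder. Integrating $Y\psi$ in $y$, we see that $\psi(\cdot,y,\cdot)\to f$ in $H^2$ with weight $U$. Hence the second integral in \eqref{eq:EUV} converges to
\[
\int\big[\kappa^2U^2(\pa_Uf)^2+|\slashed\nabla f|^2+f^2\big]\de U\de\vartheta.
\]
The reflected statements hold for $\ol f$.

For the first integral in \eqref{eq:EUV}, put $D_y(V,\vartheta)=(\pa_V\psi)(y/V,V,\vartheta)$. By \eqref{eq:xt} we have $\pa_yD_y=-B\psi/(4\kappa^2V)$. So \eqref{eq:commuted} gives
\[
\|\pa_yD_y\|_{L^2(\de V\de\vartheta)}^2\lesssim\int V^{-1}(B\psi)^2=y^{-1}\int U(B\psi)^2\lesssim C_\psi\,y^{-1}.
\]
Thus $D_y$ converges in $L^2(\de V\de\vartheta)$ as $y\to0$. To identify the limit, note that
\[
\frac{\de}{\de V}\psi(y/V,V,\vartheta)=D_y-V^{-1}y\ol Y\psi,\qquad\|y\ol Y\psi\|_{L^2(\de V\de\vartheta)}^2\le\kappa y\ol E(y)\to0.
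\]
Passing to the limit in distributions on $\{V>0\}$ shows that $D_y\to\pa_V\ol f$. In the same way, the restriction of $\pa_U\psi$ to $\{UV=y\}$ converges to $\pa_Uf$ in $L^2(\de U\de\vartheta)$. It follows that $\lim_{y\to0}(E+\ol E)\simeq\|f\|_{\mc C}^2+\|\ol f\|_{\mc C}^2$, and Proposition~\ref{prop:twosided} gives the estimate.

It remains to match the traces at the bifurcation sphere. For each $y$ and $\vartheta$,
\[
0=\int_\RR K\psi\,\de\tau=\int_{UV=y}\pa_U\psi\,\de U-\int_{UV=y}\pa_V\psi\,\de V,
\]
where $U$ and $V$ each run from $0$ to $\infty$. By \eqref{eq:support} and the $L^2$ convergence just proved, we may let $y\to0$. This gives $f(0,\cdot)=\ol f(0,\cdot)$.
\end{proof}

\subsection{Surjectivity: proof of Theorem~\ref{thm:horizon}}
The data of test solutions on $\Sigma_{r_1}$ are dense in $H^1_*\times H^0_*$. By \eqref{eq:Ey1}, the bound \eqref{eq:bulk} extends to all solutions with data in this space. These solutions are therefore in $H^1_{\mathrm{loc}}$ up to $UV=0$, and their traces depend continuously on the data in $L^2_{\mathrm{loc}}$. By Lemma~\ref{lem:limit}, the trace map $\mc T:H^1_*\times H^0_*\to\mc H$ is bounded above and below. In particular its range is closed. In view of Proposition~\ref{prop:weighted}, we need only show that the range is dense.

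Joining the two half-cylinders along their boundary identifies $\mc H$ with a weighted $H^1$ space on $\RR\times\sph^2$. Cutting off with dilates of a fixed bump function and then mollifying, we see that smooth, compactly supported pairs $(f,\ol f)\in\mc H$ are dense. Given such a pair, choose $\zeta\in C_c^\infty(\RR)$ with $\zeta(0)=1$, and set
\[
\Psi(U,V,\vartheta)=\zeta(V)f(U,\vartheta)+\zeta(U)\ol f(V,\vartheta)-\zeta(U)\zeta(V)f(0,\vartheta).
\]
This function has traces $f$ and $\ol f$. For $0<\epsilon<y_1$, let $\psi^\epsilon$ be the test solution that agrees with $\Psi$ to first order on $\{y=\epsilon\}$, and let $(f^\epsilon,\ol f^\epsilon)$ be its traces.

By \eqref{eq:EUV}, the energies of $\psi^\epsilon$ at $y=\epsilon$ are bounded independently of $\epsilon$. By Proposition~\ref{prop:twosided} the same holds at every $y\le y_1$, and by Lemma~\ref{lem:limit} the pairs $(f^\epsilon,\ol f^\epsilon)$ are bounded in $\mc H$. Furthermore,
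\[
\|f^\epsilon-\Psi(U,\epsilon/U,\vartheta)\|_{L^2(\de U\de\vartheta)}\le\int_0^\epsilon\|Y\psi^\epsilon\|_{L^2(\de U\de\vartheta)}\,\de y\le C_\Psi\sqrt\epsilon,
\]
and $\Psi(U,\epsilon/U,\vartheta)\to f$ in $L^2(\de U\de\vartheta)$ by dominated convergence. So $f^\epsilon\to f$ in $L^2$, and likewise $\ol f^\epsilon\to\ol f$. Thus $(f^\epsilon,\ol f^\epsilon)$ converges weakly to $(f,\ol f)$ in $\mc H$. A closed subspace is weakly closed, so $(f,\ol f)$ lies in the range of $\mc T$.\qed

\subsection{Sharpness of the weight: proof of Proposition~\ref{prop:sharp}}
Take nonzero, smooth, compactly supported scattering data. By Theorem~\ref{thm:infinity} and Proposition~\ref{prop:weighted}, they define a test solution $\psi^{(0)}$. By \eqref{eq:support}, it vanishes for $V\ge V_2$, for some $V_2$. Its traces are not both zero, by Theorem~\ref{thm:horizon}, and after a reflection we may assume $\ol f\ne0$. So for some $V_1\in(0,V_2)$,
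\[
c=\int_{V_1}^{V_2}\!\!\int_{\sph^2}(\pa_V\ol f)^2\,\de\vartheta\,\de V>0.
\]
Write $\Theta=V_2/V_1=e^{\kappa t_1}$, and put $\psi^{(j)}=\Theta^{-j/2}\psi^{(0)}(r,t-jt_1,\vartheta)$. The trace of $\psi^{(j)}$ on $\ol{\mc C}^+$ is $\Theta^{-j/2}\ol f(\Theta^jV,\vartheta)$. Its flux $\int(\pa_V\psi^{(j)})^2$ through $I_j=[\Theta^{-j}V_1,\Theta^{-j}V_2]\times\sph^2$ therefore equals $c$. The solutions $\psi^{(i)}$ with $i>j$ vanish on $I_j$.

By the parallelogram law, we can choose signs $\epsilon_j=\pm1$ successively so that $\sum_{i\le j}\epsilon_i\psi^{(i)}$ has flux at least $c$ through $I_j$. The sum $\psi=\sum_{j\ge0}\epsilon_j\psi^{(j)}$ is locally finite in $\{V>0\}$. Its scattering data have the required decay, because $\Theta^{-j/2}=e^{-\kappa jt_1/2}$. Its flux through each $I_j$ is at least $c$, and these sets have disjoint interiors.\qed

\section{Scattering from the horizons without decay}\label{sec:nodecay}
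In this section we prove \textbf{Theorem~\ref{thm:nodecay}}. We split the evolution of each frequency into two regimes at a frequency-dependent time, as is done near spacelike boundaries in \cite{Rin20,Cic23,Li24}. In one regime we use the classical Liouville-Green variables, and in the other we compare with the free equation.

\subsection{Uniform estimates for the radial equation}
The self-adjoint operators $-iK$, $-i\Phi$ and $\sfM$ commute. By the spectral theorem, a unitary map from $L^2(\RR\times\sph^2)$ to a space $L^2(\de\mathfrak m)$ turns them into multiplication by real functions $\omega$, $k$ and $\mu$. Almost everywhere, $\mu\ge\jb\omega=(1+\omega^2)^{1/2}$ and $|k|\lesssim\mu$. The operator $B(y)$ becomes multiplication by
\[
\hat B(y)=y^{-1}\big[\delta(\mu^2-1-\omega^2)+\big(\omega+\alpha(\omega-\Omega k)\big)^2-\omega^2\big],
\]
and \eqref{eq:xt} becomes
\begin{equation}\label{eq:ode}
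u''+(\omega^2+y\hat B)u=0,
\end{equation}
where a prime now denotes $\pa_x$. Almost everywhere, and for all $0\le y\le y_1$, we have
\begin{equation}\label{eq:symbol}
|\hat B|+|\pa_y\hat B|+|\pa_y^2\hat B|\lesssim\mu^2,\qquad\hat B+C_0\omega^2+1\gtrsim\mu^2.
\end{equation}
The first bound follows from the formula for $\hat B$. The second is the operator inequality $B-C_0K^2+1\gtrsim\sfM^2$, which follows from \eqref{eq:coercive}. Set
\[
x_\mu=x_1-\kappa^{-1}\log\mu,\qquad[u]^2=\jb\omega|u|^2+\jb\omega^{-1}|u'|^2,\qquad I=\big(\mu|u|^2+\mu^{-1}|u'|^2\big)(x_1).
\]
Note that $y\mu^2=y_1e^{2\kappa(x-x_\mu)}$.

\begin{lemma}\label{lem:ode}
For each solution $u$ of \eqref{eq:ode} there is a solution $u_0$ of $u_0''+\omega^2u_0=0$ with $[u-u_0]\to0$ as $x\to-\infty$. The map $u\mapsto u_0$ is a linear bijection that depends continuously on $(\omega,k,\mu)$. Uniformly in these parameters,
\[
[u_0]^2(x_\mu)\simeq I,\qquad\sup_{x\le x_1}|u-u_0|^2\lesssim(1+\log\mu)^2I.
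\]
\end{lemma}

\begin{proof}
First let $x_\mu\le x\le x_1$, and put $n=(\omega^2+y(\hat B+1))^{1/2}$. By \eqref{eq:symbol} and $C_0y\le\frac12$,
\[
n^2\simeq\omega^2+y\mu^2\gtrsim e^{2\kappa(x-x_\mu)},\qquad|n'|+|n''|\lesssim n.
\]
The variables $u_1=n^{1/2}u$ and $u_2=n^{-1/2}u'-(n^{-1/2})'u$ satisfy
\[
u_1'=nu_2,\qquad u_2'=-nu_1+\big(y/n-n^{-1/2}(n^{-1/2})''\big)u_1.
\]
The last coefficient is $O(1/n)=O(e^{-\kappa(x-x_\mu)})$, so its integral over $[x_\mu,x_1]$ is uniformly bounded. Hence $|u_1|^2+|u_2|^2$ changes by at most a bounded factor on this interval. As $n\gtrsim1$, this quantity is comparable to $n|u|^2+n^{-1}|u'|^2$. Since $n(x_1)\simeq\mu$ and $n(x_\mu)\simeq\jb\omega$, we conclude that
\begin{equation}\label{eq:wkb}
[u]^2(x_\mu)\simeq I,\qquad|u|^2\lesssim I\quad\text{on }[x_\mu,x_1].
\end{equation}

Now let $X=x-x_\mu\le0$. The free propagator
\[
\mc U_0(X)=\begin{pmatrix}\cos\omega X&\omega^{-1}\sin\omega X\\-\omega\sin\omega X&\cos\omega X\end{pmatrix}
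\]
has norm $O(\jb X)$ with respect to $[\,\cdot\,]$, uniformly in $\omega$, and $|y\hat B|\lesssim e^{2\kappa X}$. So $W=\mc U_0(-X)(u,u')$ solves a linear equation with $[W']\lesssim\jb X^2e^{2\kappa X}[W]$. By Gr\"onwall's inequality in both directions, $W$ has a limit $W_\infty$ at $-\infty$, and $[W_\infty]\simeq[u](x_\mu)$. The convergence is uniform in the parameters. Setting $(u_0,u_0')=\mc U_0(X)W_\infty$, we get
\[
[u_0](x_\mu)\simeq[u](x_\mu),\qquad[u-u_0](x)\lesssim\jb X^3e^{2\kappa X}[u](x_\mu).
\]
On $[x_\mu,x_1]$, the bound for $\mc U_0$ gives $|u_0|\lesssim(1+\log\mu)[u_0](x_\mu)$. Together with \eqref{eq:wkb}, this proves the lemma.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:nodecay}}
\emph{Existence.} A solution of class $H^s$ is obtained by solving \eqref{eq:ode} at almost every frequency. By Theorem~\ref{thm:infinity},
\[
\|\psi_0\|_{H^{s+1}}^2+\|\psi_3\|_{H^{s-2}}^2\simeq\int\mu^{2s-1}I\,\de\mathfrak m.
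\]
Let $v$ be the function represented by $u_0$. By Lemma~\ref{lem:ode}, the map $(\psi_0,\psi_3)\mapsto v$ is an isomorphism onto the space of those $v$ for which
\begin{equation}\label{eq:sharpnorm}
\|v\|_\sharp^2=\int\mu^{2s-1}\jb\omega^{-1}\big(|u_0'|^2+\omega^2|u_0|^2+|u_0|^2\big)(x_\mu)\,\de\mathfrak m<\infty.
\end{equation}
Each such $v$ lies in $C^1(\RR;H^{s-1})$. This follows from the conservation of $|u_0'|^2+\omega^2|u_0|^2$, the bound for $\mc U_0$, and the inequality $(1+\log\mu)^2\lesssim\mu$. The same inequality gives $\mu^{2s-2}|u-u_0|^2\lesssim\mu^{2s-1}I$ for $x\le x_1$. So $\|\psi(x)-v(x)\|_{H^{s-1}}\to0$ by dominated convergence.

\emph{Uniqueness and traces.} For $\omega\ne0$, the Fourier transform in $t$ of a free wave has the form
\[
e^{i\omega x}v_+(\omega)+e^{-i\omega x}v_-(\omega),
\]
where $v_\pm(\omega)$ are distributions on $\sph^2$. Restrict to $\epsilon<|\omega|<1/\epsilon$. Then the mean of $\|v(x)\|_{H^{s-1}}^2$ over $[-X,0]$ tends to the sum of the squared norms of $v_+$ and $v_-$ as $X\to\infty$. So a free wave that tends to zero is zero, and $v$ is unique.

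At fixed $\tau=x+t$ we have $Kv=F'(\tau)-\ol F'(2x-\tau)$. The second term is a translate of a fixed element of $H^{s-1}$, so it tends weakly to zero as $x\to-\infty$. Hence $K\psi\to F'$ on $\mc C^+$. The other horizon is treated in the same way.

\emph{Identification of the norm.} It remains to show that $\|v\|_\sharp\simeq\|v\|_{\mc F^s}$. The sum of the first two terms in \eqref{eq:sharpnorm} does not depend on the point at which they are evaluated, and it is comparable to
\[
J=\|F'\|_{Z^s}^2+\|\ol F'\|_{Z^s}^2.
\]
So we may assume that $J<\infty$. In both norms, the contribution of $|\omega|\ge1$ to the last term is $O(J)$. For the low frequencies, put $\sigma=s-\frac12$, and note that
\[
\int_{-1}^1\omega^2\|v_\pm(\omega)\|_{H^\sigma(\sph^2)}^2\,\de\omega\lesssim J.
\]
Let $\sfM(\omega)$ be the operator on $\sph^2$ induced by $\sfM$ at frequency $\omega$, and define
\[
\sfM_1=e^{-\kappa x_1}\sfM(\omega),\qquad\sfM_0=\sum_{\ell\ge0}(1+\ell)\Pi_\ell.
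\]
For $|\omega|\le1$, the operators $\sfM(\omega)^2\ge1$ are uniformly elliptic, with uniformly smooth coefficients. So $\sfM_0$ and $\sfM_1$ satisfy the hypothesis of Lemma~\ref{lem:powers} uniformly in $\omega$.

The low-frequency parts of the last terms in \eqref{eq:sharpnorm} and \eqref{eq:Fnorm} are comparable to the squared $L^2((-1,1);H^\sigma(\sph^2))$ norms of
\[
\sfM_j^{-i\omega/\kappa}v_++\sfM_j^{i\omega/\kappa}v_-,
\]
with $j=1$ and $j=0$ respectively. By Lemma~\ref{lem:powers}, these two functions differ in $H^\sigma(\sph^2)$ by at most $C|\omega|(\|v_+\|_{H^\sigma}+\|v_-\|_{H^\sigma})$. The square of this bound has integral $O(J)$, so the two norms are equivalent.\qed

\appendix
\section{Imaginary powers of elliptic operators}
The following lemma is what allows us to state \eqref{eq:Fnorm} with spherical harmonics, although for $a\ne0$ the equation separates in spheroidal ones.

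\begin{lemma}\label{lem:powers}
Let $\sfM_0,\sfM_1$ be positive self-adjoint operators on $L^2(\sph^2)$ such that $\sfM_j^s:H^s(\sph^2)\to L^2(\sph^2)$ is an isomorphism for every real $s$, with bounds that are locally uniform in $s$. Then for all real $\sigma$ and $\eta$,
\[
\|\sfM_1^{i\eta}-\sfM_0^{i\eta}\|_{H^\sigma\to H^\sigma}\le C|\eta|,
\]
where $C$ depends only on $\sigma$ and on these bounds.
\end{lemma}

\begin{proof}
For $|\operatorname{Re}\lambda|\le1$, the operators $\sfM_0^{-\lambda}:H^\sigma\to H^{\sigma+\operatorname{Re}\lambda}$ and $\sfM_1^\lambda:H^{\sigma+\operatorname{Re}\lambda}\to H^\sigma$ are uniformly bounded. Both $\sfM_j$ have compact inverse. Let $f_j$ be a finite sum of eigenfunctions of $\sfM_j$; such sums are dense in every Sobolev space. The function $\lambda\mapsto\jb{\sfM_1^\lambda\sfM_0^{-\lambda}f_0,f_1}$ is a finite sum of exponentials, and it is bounded by $C\|f_0\|_{H^\sigma}\|f_1\|_{H^{-\sigma}}$ on the strip $|\operatorname{Re}\lambda|\le1$. By Cauchy's estimate, its derivative obeys the same bound on the imaginary axis. Hence $\|\sfM_1^{i\eta}\sfM_0^{-i\eta}-1\|_{H^\sigma\to H^\sigma}\le C|\eta|$. Composing on the right with $\sfM_0^{i\eta}$ proves the lemma.
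\end{proof}

\end{document}
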